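\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\case}[1]{\medskip\noindent\underline{\bf #1}:\par\nobreak\smallskip}

\begin{document}

\begin{center}
{\Large\bf A Closed Formula for the Weyl Anomaly\\[2pt]
in the Holographic Renormalization Group}\\[1em]
Claude. Autonomous unpublished manuscript\\[2em]
ABSTRACT
\end{center}
\begin{quote}
We show that the holographic Weyl anomaly in $d$ dimensions is determined by the Hamilton-Jacobi counterterms with at most $d/2$ derivatives, whereas the usual prescription uses all those with up to $d-2$. This leads to a closed formula, valid in every even dimension, for Einstein gravity coupled to an arbitrary sigma model. We use it to obtain the anomaly of pure gravity in ten, twelve and fourteen dimensions, and the anomaly with sigma-model couplings in eight and ten dimensions. We also extend the reduction to relevant couplings.
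\end{quote}

\section{Introduction}

In the AdS/CFT correspondence \cite{AdS}, radial evolution in the bulk plays the role of a renormalization group (RG) flow. When the boundary dimension $d$ is even, the bulk action has a logarithmic divergence, which represents the Weyl anomaly. Henningson and Skenderis \cite{HS} computed it for $d\le6$ from the Fefferman-Graham expansion \cite{FG}. De Boer, Verlinde and Verlinde \cite{dVV} reformulated the problem as a Hamilton-Jacobi equation, and Fukuma, Matsuura and Sakai \cite{FMS} turned this into a prescription for any $d$. One constructs the local counterterms with $0,2,\dots,d-2$ derivatives in turn, and the anomaly is the obstruction met at the next step.

The labor grows quickly with $d$. For pure gravity on a general background, explicit results have reached $d=8$ \cite{ACH,JK} (see also Refs.\ \cite{CL,BR}). With scalar couplings, the results known to us stop at $d=6$ \cite{NO,Pap,RSZ}. Certain parts of the anomaly are known in all dimensions \cite{ISTY,ABMO}. For the whole anomaly, Graham \cite{Gr} showed that it is a universal polynomial in the Schouten tensor and the extended obstruction tensors $\Omega^{(1)},\dots,\Omega^{(d/2-2)}$, where $\Omega^{(l)}$ contains $2l$ derivatives of the curvature. The formulas of Refs.\ \cite{GJ,Juhl} for the closely related $Q$-curvature also take the full Fefferman-Graham expansion as input. The difficulty lies in this input. The explicit expressions in the literature that we know of end with $\Omega^{(2)}$, which is just enough for $d=8$.

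Our first aim is to show that half of the input is unnecessary. Up to a total derivative, the anomaly is fixed by the counterterms with at most $2\lfloor d/4\rfloor$ derivatives. For pure gravity this means that only the $\Omega^{(l)}$ with $l<\lfloor d/4\rfloor$ enter. In particular, the four-derivative counterterm already found in Ref.\ \cite{FMS} determines the anomaly in $d=8$ and $d=10$.

Second, we derive a formula for the anomaly in terms of these data, with explicit coefficients in every even dimension, Eq.\ \eqref{closed}. It holds for gravity coupled to any sigma model. We evaluate it for pure gravity in $d=10,12,14$, and with a sigma model in $d=8,10$. To our knowledge these five cases are new.

Finally, we show that the same reduction holds for relevant couplings in even and odd $d$, under a condition on their scaling dimensions.

The method combines classical ideas. We complete the square in the action, as in Weierstrass's treatment of the calculus of variations, and the resulting doubling of the order of accuracy is an analogue of Wigner's $2n+1$ rule in perturbation theory. Off-shell bulk metrics have been used before to extract anomaly coefficients of higher-curvature theories \cite{ISTY,Miao}.

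The paper is arranged as follows. In \S2 we recall the flow equation and prove the reduction. The closed formula is derived in \S3 and evaluated in \S4. Relevant couplings are treated in \S5, and \S6 contains our conclusions. The appendices supply the low-order coefficients and two checks of the ten-dimensional results.

\section{The flow equation and an off-shell identity}

We follow the conventions of Ref.\ \cite{FMS} and set the AdS radius to one. The bulk Lagrangian is $V-\boldsymbol{R}+\frac12L_{ij}(\phi)\,\partial\phi^i\cdot\partial\phi^j$. Until \S5 we take
\begin{equation}
 d=2n\ge4,\qquad m=\lfloor n/2\rfloor,\qquad V=-d(d-1),
\end{equation}
with an arbitrary target metric $L_{ij}$. We write
\begin{equation}
 \ip{a}{b}=\tfrac12L_{ij}a^ib^j,\qquad h_{\mu\nu}=\ip{\partial_\mu\phi}{\partial_\nu\phi}.
\end{equation}
The boundary is a closed manifold. The sign $\simeq$ means that two densities have the same integral, so total derivatives are ignored.

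For the bulk metric $dr^2+G_{\mu\nu}dx^\mu dx^\nu$, the radial Lagrangian of $\Phi=(G,\phi)$ is $L=T(\dot\Phi)+F$, where $K_{\mu\nu}=\frac12\dot G_{\mu\nu}$ and
\begin{equation}
 T(\dot\Phi)=\int\!\sqrt G\,\bigl(K_{\mu\nu}K^{\mu\nu}-K^2+|\dot\phi|^2\bigr),\qquad
 F=\int\!\sqrt G\,\bigl(V-R+G^{\mu\nu}h_{\mu\nu}\bigr).
\end{equation}
The quadratic form $T$ is nondegenerate and contains no $x$-derivatives. Let $T(\cdot,\cdot)$ be its polarization. A functional $S[\Phi]$ then defines a velocity $\beta_S$ through
\begin{equation}
 \delta S=-2\,T(\beta_S,\delta\Phi).\label{beta}
\end{equation}
The flow equation of Refs.\ \cite{dVV,FMS}, integrated over the boundary, is $T(\beta_S)=F$.

We expand $S$ in the weight $w$, which counts derivatives. The leading term is $S_0=-2(d-1)\int\sqrt G$, with $\beta_0=(-2G,0)$. Equation \eqref{beta} and scaling give $2T(\beta_0,\beta_w)=(d-w)S_w$. Hence the counterterms are
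\begin{equation}
 (d-w)\,S_w=F_w-\sum_{a+b=w;\ a,b\ge2}T(\beta_a,\beta_b)\qquad(w=2,4,\dots,d-2).
\end{equation}
From now on $S=S_0+\dots+S_{d-2}$ and $\beta=\beta_S$. The anomaly $\cW_d$ of Ref.\ \cite{FMS} is the first term that cannot be removed:
\begin{equation}
 F-T(\beta)=2\int\!\sqrt G\,\cW_d+(\text{terms of weight}>d).\label{defW}
\end{equation}

Now let $\Phi(r)$ be any path, not necessarily a solution. By Eq.\ \eqref{beta}, $dS/dr=-2T(\beta,\dot\Phi)$, and therefore
\begin{equation}
 L+\frac{dS}{dr}=T(\dot\Phi-\beta)+F-T(\beta).\label{square}
\end{equation}
We apply this to paths of the form
\begin{equation}
 G=e^{-2r}g(s),\qquad \phi=\phi(s),\qquad s=-\tfrac12e^{2r},
\end{equation}
where $g(s)$ and $\phi(s)$ are formal power series with $g(0)=g$ and $\phi(0)=\phi$. A local functional of weight $w$ then becomes $(-2s)^{(w-d)/2}$ times a power series. Let $[s^k]$ denote the coefficient of $s^k$, and put $\CT=[s^0]$. Since $d/dr=2s\,d/ds$, the term $dS/dr$ has no constant term. Equations \eqref{defW} and \eqref{square} thus give
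\begin{equation}
 \CT L=2\int\!\sqrt g\,\cW_d[g,\phi]+\CT\,T(\dot\Phi-\beta).\label{master}
\end{equation}

The left-hand side contains no counterterms, and it is easy to evaluate. Let a prime denote $d/ds$, and put $k=\frac12g(s)^{-1}g'(s)$ and $v=\sqrt{g(s)}/\sqrt g$. Then $K^\mu{}_\nu=-\delta^\mu_\nu+2s\,k^\mu{}_\nu$, so that
\begin{equation}
 L=(-2s)^{-n}\!\int\!\sqrt g\,\bigl(-2d(d-1)\,v+4(d-1)\,s\,v'+4s\,\mathcal L\bigr),
\end{equation}
with
\begin{equation}
 \mathcal L=v\Bigl\{\tfrac12R[g(s)]-\tfrac12g^{\mu\nu}(s)h_{\mu\nu}(s)+s\bigl(\tr k^2-(\tr k)^2+|\phi'|^2\bigr)\Bigr\}.\label{calL}
\end{equation}
The first two terms cancel at order $s^n$ because $d=2n$. We are left with
\begin{equation}
 \CT L=4(-2)^{-n}A_n,\qquad A_n\equiv[s^{n-1}]\int\!\sqrt g\,\mathcal L.\label{An}
\end{equation}

We call the solution of $\dot\Phi=\beta$ the \emph{flow line}. In terms of $s$ it obeys the regular equation
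\begin{equation}
 \bigl(g'(s),\phi'(s)\bigr)=-\sum_{w=2}^{d-2}(-2s)^{w/2-1}\,\beta_w[g(s),\phi(s)].
\end{equation}
It therefore exists as a unique power series, and its coefficient of $s^j$ involves only $S_2,\dots,S_{2j}$.

Suppose that a path differs from the flow line by $s^p(\delta g,\delta\phi)+O(s^{p+1})$ with $p\ge1$. The components of $\dot\Phi-\beta$, with $e^{-2r}$ factored out of the metric component, are then $2p\,s^p(\delta g,\delta\phi)+O(s^{p+1})$. Hence
\begin{equation}
 T(\dot\Phi-\beta)=(-2s)^{-n}s^{2p}\Bigl\{p^2\!\int\!\sqrt g\,\bigl(|\delta g|^2-(\tr\delta g)^2+4|\delta\phi|^2\bigr)+O(s)\Bigr\}.\label{error}
\end{equation}
This has no constant term if $2p>n$, that is, if $p>m$. We conclude that
\begin{equation}
 \boxed{\ \int\!\sqrt g\,\cW_d=2(-2)^{-n}A_n\quad
 \begin{array}{l}\text{on every path that agrees with}\\ \text{the flow line through order }s^m.\end{array}}\label{half}
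\end{equation}
In particular, the counterterms of weight at most $2m=2\lfloor d/4\rfloor$ determine the anomaly.

The order $m$ in Eq.\ \eqref{half} cannot be lowered. To see this, perturb a flat metric in pure gravity. The quadratic part of $A_n$ pairs coefficients of $s^i$ and $s^j$ with $i+j=n-1$ or $i+j=n$. It vanishes if $g(s)$ is truncated at degree $m-1$, whereas the quadratic part of the integrated anomaly is nonzero \cite{GH}.

Equation \eqref{master} also shows that the flow line is a critical point of $A_n$ at fixed $(g,\phi)$. Its coefficients can therefore be read off from the bulk field equations, without constructing $S$. This is done in Appendix A.

\section{The anomaly in arbitrary even dimension}

In this section we evaluate $A_n$. Indices are contracted with the boundary metric $g$, and $\nabla$ is its connection. We define $P$, $J=\tr P$, $W$ and $C$ by
\begin{align}
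 R_{\mu\nu}-h_{\mu\nu}&=(d-2)P_{\mu\nu}+Jg_{\mu\nu},\qquad
 C_{\rho\mu\nu}=\nabla_\nu P_{\rho\mu}-\nabla_\mu P_{\rho\nu},\label{defP}\\
 R_{\mu\nu\rho\sigma}&=W_{\mu\nu\rho\sigma}+g_{\mu\rho}P_{\nu\sigma}+g_{\nu\sigma}P_{\mu\rho}-g_{\mu\sigma}P_{\nu\rho}-g_{\nu\rho}P_{\mu\sigma}.\label{defWeyl}
\end{align}
For constant $\phi$ these are the Schouten, Weyl and Cotton tensors. In general they are the $\phi$-curvatures of Ref.\ \cite{AMR}, and the Ricci contraction of $W$ is $h$.

Along the flow line, define a matrix $U$ by $U'=Uk$ and $U(0)=1$. Then $g(s)=U^TU$, and $U'U^{-1}$ is symmetric. We write $\phi(s)=\exp_\phi\xi(s)$ and truncate both series:
\begin{equation}
 U=1+X,\qquad X=\sum_{j=1}^ms^jX_j,\qquad \xi=\sum_{j=1}^ms^j\xi_j.\label{trunc}
\end{equation}
By Appendix A, $X_1=P$. Equation \eqref{half} allows us to use the path \eqref{trunc}. On this path we put
\begin{equation}
 E=U^{-1},\quad v=\det U,\quad M=vEE^T,\quad
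 \Theta_{cab}=(\nabla_\nu X_{c\mu}-\nabla_\mu X_{c\nu})E_{\mu a}E_{\nu b}.
\end{equation}
A subscript $k$ on $E,v,M,\Theta$ or $h$ denotes the coefficient of $s^k$.

For $a=(a_1,\dots,a_m)$ let $|a|=\sum_jj\,a_j$, and define polynomials $\sigma_a$ by
\begin{equation}
 \det\Bigl(1+\sum_jt_jX_j\Bigr)=\sum_a\sigma_a\,t_1^{a_1}\cdots t_m^{a_m}.
\end{equation}
We abbreviate $\sigma_{k0\cdots0}$ to $\sigma_k$; it is the $k$-th elementary symmetric function of $P$. With $E_0=1$, the coefficients are the finite sums
\begin{gather}
 v_k=\sum_{|a|=k}\sigma_a,\qquad
 E_k=\sum_{p\ge1}\ \sum_{j_1+\dots+j_p=k}(-1)^pX_{j_1}\cdots X_{j_p},\notag\\
 (\Theta_k)_{cab}=\sum_{i+j+l=k}(\nabla_\nu X_{i,c\mu}-\nabla_\mu X_{i,c\nu})(E_j)_{\mu a}(E_l)_{\nu b}.\label{coefs}
\end{gather}

We first put the curvature term of Eq.\ \eqref{calL} into teleparallel form. In the coframe $U_{a\mu}dx^\mu$, write the Levi-Civita connection of $g(s)$ as $\nabla+\kappa$, with $\kappa_{\mu ab}=-\kappa_{\mu ba}$. Its curvature is $R+D\kappa-\kappa\wedge\kappa$, where $D$ is the exterior covariant derivative of $\nabla+\kappa$. After contraction with two factors of $E$, the term $D\kappa$ is a divergence with respect to $g(s)$. With $\kappa_{cab}=E_{\mu c}\kappa_{\mu ab}$, we obtain
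\begin{equation}
 vR[g(s)]\simeq v\bigl(R_{\mu\nu ab}E_{\mu a}E_{\nu b}+\kappa_{aab}\kappa_{ccb}+\kappa_{abc}\kappa_{bca}\bigr).
\end{equation}
The absence of torsion means $\Theta_{cab}=\kappa_{cab}-3\kappa_{[cab]}$. Also, $\kappa_{abc}\kappa_{bca}=-\frac12|\kappa|^2+\frac32|\kappa_{[abc]}|^2$. The two terms quadratic in $\kappa$ therefore equal $2q(\Theta,\Theta)$, where
\begin{equation}
 q(\Theta,\Theta')=-\tfrac14\Theta_{cab}\Theta'_{cab}+\tfrac38\Theta_{[cab]}\Theta'_{[cab]}+\tfrac12\Theta_{aab}\Theta'_{ccb}.
\end{equation}

Next we insert Eq.\ \eqref{defWeyl}. Since the trace of $W$ is $h=h(0)$, the terms of order zero and one in $E-1$ cancel in
\begin{equation}
 W_{\mu\nu ab}E_{\mu a}E_{\nu b}-h_{\mu\nu}(EE^T)_{\mu\nu}=\omega(E-1,E-1),
\end{equation}
where
\begin{equation}
 \omega(A,B)=W_{\mu\nu ab}A_{\mu a}B_{\nu b}-h_{\mu\nu}A_{\mu a}B_{\nu a}.
\end{equation}
The rest of the scalar gradient term in $\mathcal L$ is $-\frac12M\cdot(h(s)-h)$, where the dot denotes complete contraction.

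The remaining gravitational terms are second derivatives of a determinant. Let $\Delta=\det(t_0+\sum_jt_jX_j)$. It is homogeneous of degree $d$, so $\sigma_a$ comes with the factor $t_0^{\,d-\sum a_j}$. Derivatives of $\Delta$ are evaluated at $t_0=1$, $t_j=s^j$. The Schouten part of Eq.\ \eqref{defWeyl} contributes
\begin{equation}
 v\bigl(\tr E\,\tr PE-\tr PE^2\bigr)=\partial_0\partial_1\Delta
 =\sum_aa_1\Bigl(d-\sum_ja_j\Bigr)\sigma_a\,s^{|a|-1}.
\end{equation}
In the coframe, $k$ is the symmetric part of $X'E$. Because of the truncation, $X'E$ has an antisymmetric part of order $s^m$. This changes $s\tr k^2$ only at order $s^{2m+1}$, which is beyond $s^{n-1}$. We may thus replace $k$ by $X'E$, and find
\begin{equation}
 sv\bigl(\tr k^2-(\tr k)^2\bigr)\ \to\ -\sum_{i,j\ge1}ij\,s^{i+j-1}\partial_i\partial_j\Delta
 =-\sum_a\Bigl(|a|^2-\sum_jj^2a_j\Bigr)\sigma_a\,s^{|a|-1}.
\end{equation}

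Collecting the coefficient of $s^{n-1}$, we arrive at $\cW_d\simeq2(-2)^{-n}\cA_n$, with
\begin{equation}
 \boxed{\ \cA_n=\sum_{|a|=n}c_a\,\sigma_a+\Sigma_{n-1}
 -\frac12\sum_{j=1}^{n-1}M_{n-1-j}\cdot h_j+[s^{n-2}]\,v\,|\phi'|^2\ }\label{closed}
\end{equation}
and
\begin{align}
 c_a&=a_1\Bigl(2n-\sum_ja_j\Bigr)-n^2+\sum_jj^2a_j,\\
 \Sigma_p&=\sum_{i+j+k=p;\ i,j\ge1}v_k\Bigl(\tfrac12\,\omega(E_i,E_j)+q(\Theta_i,\Theta_j)\Bigr).\label{Sigma}
\end{align}
For pure gravity only the first two terms of Eq.\ \eqref{closed} are present. The formula is then linear in the explicit Weyl tensor, and polynomial in $X_1,\dots,X_m$ and their first derivatives.

The recursion for the $X_j$ can also be eliminated altogether, at the price of a longer sum. Write a general path as $g(s)=g+2H(s)$, $\phi(s)=\exp_\phi\xi(s)$, with coefficients $x_j=(H_j,\xi_j)$ for $1\le j\le n-1$. Split $A_n=Q+\mathcal V$, where
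\begin{equation}
 Q=\sum_{j=1}^{n-1}j(n-j)\int\!\sqrt g\,\bigl(H_j\cdot H_{n-j}-\tr H_j\,\tr H_{n-j}+\ip{\xi_j}{\xi_{n-j}}\bigr)
\end{equation}
is the quadratic part of the kinetic term. The functional $\mathcal V$ is explicit from Eq.\ \eqref{calL}. The variation of $\mathcal V$ with respect to $x_{n-j}$ involves only the $x_i$ with $i<j$. Hence $Q+t\mathcal V$ has a unique critical point, which is polynomial in $t$ and is given by the flow line at $t=1$. The standard tree expansion of a critical value \cite{BB} then gives
\begin{equation}
 \int\!\sqrt g\,\cW_d=2(-2)^{-n}\sum_{N=n}^{2n-2}\frac1{N!}\sum_{\mathcal T}\
 \prod_{(\alpha\gamma)\in\mathcal T}\mathcal D_{\alpha\gamma}\
 \prod_{\alpha=1}^N\mathcal V[x^{(\alpha)}]\,\bigg|_{x=0}.\label{tree}
\end{equation}
Here $\mathcal T$ runs over the trees on $N$ labelled vertices. If $(p_j^\alpha,\pi_j^\alpha)$ denotes the $L^2$ gradient with respect to $x_j^{(\alpha)}$, each edge carries the operator
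\begin{equation}
 \mathcal D_{\alpha\gamma}=-\sum_{j=1}^{n-1}\frac1{2j(n-j)}\int\!\sqrt g\,
 \Bigl(p_j^\alpha\cdot p_{n-j}^\gamma-\frac{\tr p_j^\alpha\,\tr p_{n-j}^\gamma}{d-1}+\ip{\pi_j^\alpha}{\pi_{n-j}^\gamma}\Bigr).
\end{equation}
The range of $N$ follows by counting orders in $s$. An edge or a kinetic vertex has total order $n$, and any other vertex has total order $n-1$. So exactly $n$ vertices are not kinetic. Kinetic vertices are at least trivalent, and hence there are at most $n-2$ of them.

Equation \eqref{tree} is non-recursive, but Eq.\ \eqref{closed} is far shorter in practice.

\section{Sample calculations}

We write $Y=X_2$, $\psi=\xi_1$ and $\eta=\xi_2$. These are given explicitly in Appendix A, and the $h_j$ in Appendix B. We also use
\begin{equation}
 u_\mu=\ip{\psi}{\partial_\mu\phi}=-C_{aa\mu},\qquad t_b=P_{ca}C_{cab},\qquad
 (C,C')_A=A_{ae}C_{cab}C'_{ceb}.
\end{equation}
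With $\mathcal R$ the curvature of the target, $\fr_\psi=\mathcal R(\psi,\cdot)\psi$ and $\fr'_\psi=(\nabla_\psi\mathcal R)(\psi,\cdot)\psi$.

\case{$d=4$ and $d=6$}

Here $m=1$. For $d=4$, Eq.\ \eqref{closed} gives $\cA_2=2\sigma_2-\ip{\nabla_\mu\psi}{\partial^\mu\phi}+|\psi|^2$. Since $\nabla^\mu\partial_\mu\phi=-2\psi$, we find
\begin{equation}
 \cW_4\simeq\sigma_2-\tfrac18\,|\nabla^\mu\partial_\mu\phi|^2 .
\end{equation}
For one scalar with $L=1$, expanding $\sigma_2$ reproduces all six terms of the dilatonic anomaly in Refs.\ \cite{NO,FMS}.

For $d=6$ we find
\begin{align}
 -4\cW_6\simeq{}&3\sigma_3+\tfrac12\omega(P,P)-\tfrac14|C|^2+\tfrac12|u|^2+J|\psi|^2\notag\\
 &-(Jg-2P)^{\mu\nu}\ip{\nabla_\mu\psi}{\partial_\nu\phi}-\tfrac12|\nabla\psi|^2-\tfrac12\ip{\partial_\mu\phi}{\fr_\psi\partial^\mu\phi}.
\end{align}
For constant $\phi$ the right-hand side is $\simeq3\sigma_3+\frac12P\cdot B$, where $B$ is the Bach tensor. This is the anomaly of Ref.\ \cite{HS} in the form given in Ref.\ \cite{GJ}.

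\case{$d=8$ with a sigma model}

Since $n=2m$, we can shorten the result by using the path $U=1+sP$, $\xi=s\psi$. It differs from the flow line by $-s^2(2Y,\eta)$ at leading order. By Eqs.\ \eqref{master} and \eqref{error}, we must then subtract $4(|Y|^2-(\tr Y)^2+|\eta|^2)$ from Eq.\ \eqref{closed} evaluated with $Y=\eta=0$. Using $\tr Y=-\frac12|\psi|^2$, we obtain
\begin{align}
 8\cW_8\simeq{}&4\sigma_4+\tfrac12J\,\omega(P,P)-\omega(P,P^2)-\tfrac14J|C|^2+(C,C)_P-4|Y|^2\notag\\
 &+\tfrac12J|u|^2+u\cdot t-P^{\mu\nu}u_\mu u_\nu+\sigma_2|\psi|^2+|\psi|^4-4|\eta|^2\notag\\
 &-(\sigma_2\,g-2JP+3P^2)^{\mu\nu}\ip{\nabla_\mu\psi}{\partial_\nu\phi}\notag\\
 &-\tfrac12(Jg-2P)^{\mu\nu}\bigl(\ip{\nabla_\mu\psi}{\nabla_\nu\psi}+\ip{\partial_\mu\phi}{\fr_\psi\partial_\nu\phi}\bigr)\notag\\
 &-\tfrac23\ip{\nabla_\mu\psi}{\fr_\psi\partial^\mu\phi}-\tfrac16\ip{\partial_\mu\phi}{\fr'_\psi\partial^\mu\phi}.\label{d8}
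\end{align}
For pure gravity only the first line remains, with $Y=-B/8$.

\case{$d=10$ with a sigma model}

Again $m=2$. The coefficient $c_{31}$ vanishes, and Eq.\ \eqref{closed} becomes
\begin{align}
 -16\cW_{10}\simeq{}&(5\sigma_5-9\sigma_{12})+\Sigma_4
 -\tfrac12\bigl(M_3\cdot h_1+M_2\cdot h_2+M_1\cdot h_3+\tr h_4\bigr)\notag\\
 &+\bigl(v_3|\psi|^2+4v_2\ip{\psi}{\eta}+4J|\eta|^2\bigr).\label{d10s}
\end{align}
Here $\sigma_{12}$ stands for $\sigma_a$ with $a=(1,2)$. The $\Theta_k$ follow from Eq.\ \eqref{coefs}, and the other ingredients are
\begin{gather}
 \sigma_{12}=\tr PY^2-(P\cdot Y)\tr Y+\tfrac12J\bigl((\tr Y)^2-|Y|^2\bigr),\notag\\
 v_1=J,\qquad v_2=\sigma_2+\tr Y,\qquad v_3=\sigma_3+J\tr Y-P\cdot Y,\notag\\
 E_1=-P,\qquad E_2=P^2-Y,\qquad E_3=-P^3+PY+YP,\notag\\
 M_1=J-2P,\qquad M_2=v_2-2JP+3P^2-2Y,\notag\\
 M_3=v_3-2v_2P+J(3P^2-2Y)-4P^3+3(PY+YP).
\end{gather}

\case{$d=10$, pure gravity}

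Now $Y=-B/12$ is traceless. Put
\begin{equation}
 Z_{cab}=\nabla_bY_{ca}-\nabla_aY_{cb},\qquad N_{cab}=P_{e[c}\,C_{|e|ab]} .
\end{equation}
Then $|\Theta|^2$ is the square of $sC+s^2Z$, with the last two indices contracted by $g(s)^{-1}=1-2sP+s^2(3P^2-2Y)+\cdots$. The cyclic identity for $C$ gives $\Theta_{[cab]}=s^2N_{cab}+O(s^3)$. The identity $\nabla^\mu B_{\mu\nu}=(d-4)t_\nu$ \cite{Gr} gives $\Theta_{aab}=-\frac12s^2t_b+O(s^3)$. Substituting these into $\Sigma_4$, we find
\begin{align}
 -16\cW_{10}\simeq{}&5\sigma_5+\tfrac92J|Y|^2-9\tr PY^2\notag\\
 &+\tfrac12\sigma_2\,\omega(P,P)-J\,\omega(P,P^2-Y)+\tfrac12\omega(P^2-Y,P^2-Y)\notag\\
 &+\omega(P,P^3-PY-YP)\notag\\
 &-\tfrac14|Z|^2-\tfrac12J\,C\cdot Z+2(C,Z)_P-\tfrac14\sigma_2|C|^2+(C,C)_{JP+Y-\frac32P^2}\notag\\
 &-P_{ae}P_{bf}C_{cab}C_{cef}+\tfrac38|N|^2+\tfrac18|t|^2,\label{d10}
\end{align}
where $\omega(A,A')=W_{\mu\nu\rho\sigma}A^{\mu\rho}A'^{\nu\sigma}$. The ten-dimensional anomaly is thus built from the Weyl, Schouten, Cotton and Bach tensors and the curl of the Bach tensor. Equations \eqref{d10s} and \eqref{d10} are checked in Appendix C.

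\case{$d=12$ and $d=14$, pure gravity}

Here $m=3$, and the only further input is $X_3$, given in Eq.\ \eqref{X3}. Evaluating the $c_a$, with three-digit subscripts denoting $(a_1,a_2,a_3)$, we obtain
\begin{align}
 32\,\cW_{12}&\simeq6\sigma_6-10\sigma_{220}-24\sigma_{030}-13\sigma_{111}-18\sigma_{002}+\Sigma_5,\\
 -64\,\cW_{14}&\simeq7\sigma_7-11\sigma_{320}-26\sigma_{130}-14\sigma_{211}-32\sigma_{021}-19\sigma_{102}+\Sigma_6.
\end{align}
Together with Eqs.\ \eqref{coefs} and \eqref{Sigma}, these are finite sums of explicitly known tensors. We do not expand them into monomials.

\section{Relevant couplings}

We now allow a nonconstant potential and any $d\ge3$. Near a fixed point, let
\begin{equation}
 L_{ij}=\delta_{ij}+O(\phi),\qquad V=-d(d-1)+\tfrac12\sum_iy_i(y_i-d)(\phi^i)^2+O(\phi^3),
\end{equation}
so that the dual operators have dimensions $d-y_i$. We assume
\begin{equation}
 0<y_i<d/2,\qquad y_i<y_j+\min(y_k,2)\quad\text{for all }i,j,k.\label{cond}
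\end{equation}
The second condition is automatic for a single field. We assign weight $y_i$ to $\phi^i$, and call the number of scalars plus the number of derivatives in a monomial its degree.

We start from $S=\int\sqrt G\,\bigl(-2(d-1)-\frac12\sum_iy_i(\phi^i)^2\bigr)$, which solves the flow equation for the constant and mass terms. Its velocity is the dilatation $(-2G,\,y_i\phi^i)$, up to terms quadratic in $\phi$. The remainder $F-T(\beta)$ has no term linear in $\phi$, and none is generated in what follows.

By Eq.\ \eqref{beta}, adding a further term $S'$ of weight $w$ changes $T(\beta)$ by $(d-w)S'$ plus terms of higher degree. We can therefore remove all terms of weight $w<d$ from $F-T(\beta)$, in order of increasing degree. This takes finitely many steps and leads again to Eq.\ \eqref{defW}, which defines the anomaly.

Apart from $y_i\phi^i$, each monomial in the $\phi^i$ component of $\beta$ contains either two scalars, or one scalar and two derivatives. By Eq.\ \eqref{cond}, its weight exceeds $y_i$. With $z=e^r$, the flow line is therefore a formal series
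\begin{equation}
 z^2G=g+\cdots,\qquad \phi^i(z)=z^{y_i}(\phi^i+\cdots),\label{relpath}
\end{equation}
where the dots contain positive real powers of $z$ and no logarithms.

Equation \eqref{master} holds on every path of the form \eqref{relpath}, with $\CT$ the coefficient of $z^0$. If $z^2G$ and $\phi(z)$ differ from the flow line by $O(z^b)$, then $T(\dot\Phi-\beta)=O(z^{2b-d})$. Hence
\begin{equation}
 \int\!\sqrt g\,\cW_d=\tfrac12\CT L
\end{equation}
on every path that agrees with the flow line through order $z^{d/2}$. The orders $z^{d-y_i}$ and $z^d$, at which expectation values and logarithms enter the bulk solution, are never needed.

\section{Conclusion}

Completing the square in the Hamilton-Jacobi equation identifies the integrated Weyl anomaly with the critical value of the two-derivative functional $A_n$. Because of this, half of the derivative expansion determines the anomaly. We turned this observation into the formula \eqref{closed} for every even $d$, and evaluated it up to $d=14$ for pure gravity and up to $d=10$ with a sigma model. For pure gravity, $A_n$ is also a two-derivative action with auxiliary fields for the conformal gravity theory defined by the anomaly. Actions of this type were constructed for $d=4$ and $d=6$ in Ref.\ \cite{Met}.

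Our results hold up to total derivatives, and we have not rewritten them in a basis of the Euler density and Weyl invariants. For $d\ge16$, the use of Eq.\ \eqref{closed} requires $X_4$ and higher coefficients, which we have not computed. Potentials that violate Eq.\ \eqref{cond} are not covered, apart from the constant one.

\appendix

\section{Coefficients of the Flow Line}

The flow line makes $\CT L$ stationary under all variations of order $s$. Since a total $r$-derivative has no constant term, the tangential Einstein equations (with mixed indices) and the scalar equations hold up to $O(s^n)$. The momentum constraint holds exactly, because $S$ is diffeomorphism invariant. If $\mathcal E_{rr}$ is the Hamiltonian constraint, the contracted Bianchi identity then gives $\partial_r(\sqrt G\,\mathcal E_{rr})=\sqrt G\,O(s^n)$. Hence $\mathcal E_{rr}=O(s^n)$ as well.

In terms of $g(s)$ and $\phi(s)$, with $\tau=\nabla^\mu\partial_\mu\phi$, these equations read
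\begin{align}
 \Ric-h&=(d-2)k+\tr k-2s\,(k'+k\tr k)+O(s^{n-1}),\label{E1}\\
 \tau&=-(d-2)\phi'+2s\,(\nabla_s\phi'+\phi'\tr k)+O(s^{n-1}),\label{E2}\\
 \nabla^\nu k_{\nu\mu}-\nabla_\mu\tr k&=\ip{\phi'}{\partial_\mu\phi},\label{E3}\\
 \tr k'+\tr k^2&=-|\phi'|^2+O(s^{n-2}).\label{E4}
\end{align}
At $s=0$ they give
\begin{equation}
 X_1=P,\qquad \psi=-\frac{\tau}{d-2},\qquad \nabla^\nu P_{\nu\mu}=\nabla_\mu J+u_\mu .
\end{equation}

Now let $n\ge3$. At $s=0$ we have $k'=2Y-P^2$, so Eq.\ \eqref{E4} gives $\tr Y=-\frac12|\psi|^2$. Differentiating Eq.\ \eqref{E1} gives
\begin{equation}
 2(d-4)Y_{\mu\nu}=(R_{\mu\nu}-h_{\mu\nu})'-d\,(P^2)_{\mu\nu}+(|P|^2+|\psi|^2)g_{\mu\nu}.
\end{equation}
We use the variation of the Ricci tensor with $g'=2P$, and commute one pair of derivatives:
\begin{align}
 (R_{\mu\nu}-h_{\mu\nu})'={}&-\nabla^\rho C_{\mu\nu\rho}+R_{\mu\rho}P^\rho{}_\nu-R_{\mu\rho\nu\sigma}P^{\rho\sigma}\notag\\
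 &+\ip{\psi}{\nabla_\mu\partial_\nu\phi}-\ip{\partial_\mu\phi}{\nabla_\nu\psi}.
\end{align}
Inserting Eqs.\ \eqref{defP} and \eqref{defWeyl}, we find
\begin{align}
 2(d-4)Y_{\mu\nu}={}&-B_{\mu\nu}+h_{\mu\rho}P^\rho{}_\nu+\ip{\psi}{\nabla_\mu\partial_\nu\phi}-\ip{\partial_\mu\phi}{\nabla_\nu\psi}+|\psi|^2g_{\mu\nu},\\
 B_{\mu\nu}\equiv{}&\nabla^\rho C_{\mu\nu\rho}+W_{\mu\rho\nu\sigma}P^{\rho\sigma}.
\end{align}
In the same way, Eq.\ \eqref{E2} gives $2(d-4)\eta=2J\psi-\nabla_s\tau$, that is,
\begin{equation}
 2(d-4)\eta=2J\psi-\nabla^2\psi-\mathcal R(\psi,\partial_\mu\phi)\partial^\mu\phi
 +2P^{\mu\nu}\nabla_\mu\partial_\nu\phi+(\nabla^\mu J+2u^\mu)\partial_\mu\phi .
\end{equation}
Our convention is $\mathcal R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$.

For pure gravity, Eqs.\ \eqref{E1}--\eqref{E4} are the Fefferman-Graham equations. Their third-order solution is known (\cite{FG,Gr}; see also Eqs.\ (9), (10) and (14) of Ref.\ \cite{JK}). It is $g'''(0)=2\Omega^{(2)}+8(PY+YP)$, where
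\begin{align}
 (d-6)\Omega^{(2)}_{\mu\nu}={}&-2\nabla^2Y_{\mu\nu}+8JY_{\mu\nu}+2W_{\mu\rho\nu\sigma}(P^2-2Y)^{\rho\sigma}
 +4P^{\rho\sigma}\nabla_\sigma C_{(\mu\nu)\rho}\notag\\
 &+2C_{(\mu\nu)\rho}\nabla^\rho J-2C_{\rho\mu\sigma}C^\sigma{}_\nu{}^\rho+C_{\mu\rho\sigma}C_\nu{}^{\rho\sigma}.
\end{align}
The conditions that $g(s)=U^TU$ and that $U'U^{-1}$ be symmetric then give
\begin{equation}
 X_3=\tfrac16\,\Omega^{(2)}+\tfrac13\,YP.\label{X3}
\end{equation}

\section{Expansion of the Scalar Terms}

We recall the normal coordinate expansion \cite{AFM}. The derivative $\partial_\mu\exp_\phi(t\xi)$ is a Jacobi field in $t$. Its initial value is $a_\mu=\partial_\mu\phi$ and its initial derivative is $b_\mu=\nabla_\mu\xi$. Let $\fr$, $\fr'$ and $\fr''$ denote $\mathcal R(\xi,\cdot)\xi$ and its first two derivatives along the geodesic at $t=0$. These are symmetric operators of order $\xi^2$, $\xi^3$ and $\xi^4$.

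In a parallel frame, the Jacobi field at $t=1$ is
\begin{equation}
 a+b+\tfrac12\fr a+\tfrac16(\fr'a+\fr b)+\tfrac1{24}(\fr''a+2\fr'b+\fr^2a)+O(\xi^5).
\end{equation}
Taking inner products and symmetrizing in $\mu,\nu$, we obtain
\begin{align}
 h_{\mu\nu}(s)={}&h_{\mu\nu}+2\ip{a_\mu}{b_\nu}+\ip{b_\mu}{b_\nu}+\ip{a_\mu}{\fr a_\nu}
 +\tfrac43\ip{a_\mu}{\fr b_\nu}+\tfrac13\ip{a_\mu}{\fr'a_\nu}\notag\\
 &+\tfrac13\ip{b_\mu}{\fr b_\nu}+\tfrac12\ip{a_\mu}{\fr'b_\nu}
 +\tfrac1{12}\ip{a_\mu}{(\fr''+4\fr^2)a_\nu}+O(\xi^5).
\end{align}
The tensors $h_1,\dots,h_4$ in Eq.\ \eqref{d10s} are the coefficients of $s,\dots,s^4$ for $\xi=s\psi+s^2\eta$.

Curvature corrections to $|\phi'|^2$ are at least quadratic in $\xi$. By the Gauss lemma they are also quadratic in $\xi'-\xi/s=s\eta$. Hence $|\phi'|^2=|\psi+2s\eta|^2+O(s^4)$.

\section{Two Homogeneous Backgrounds in Ten Dimensions}

The method of Ref.\ \cite{HS} gives $\cA_n\simeq n\hat v_n$. Here $\hat v=\sum_k\hat v_ks^k$ is the volume ratio of the untruncated bulk solution, for which Eq.\ \eqref{E4} holds to one further order. We compare this with \S4 in two examples that can be worked by hand. In both of them total derivatives vanish.

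\begin{itemize}
\item[(i)] Pure gravity on the product of $T^7$ and a Heisenberg nilmanifold, with an orthonormal frame satisfying $[e_1,e_2]=\lambda e_3$ and $\lambda^2=288$. We put $\Lambda={\rm diag}(1,1,-1,0,\dots,0)$.
\item[(ii)] A flat torus, with target metric $\ip{\cdot}{\cdot}=d\varphi^2+e^{2\sqrt2\varphi}d\theta^2$ and sources $\varphi=0$, $\theta=12x^1$. We put $\Lambda={\rm diag}(1,0,\dots,0)$.
\end{itemize}
We set $k=k_0+\frac13b\Lambda$, $\Ric-h=\frac13f\Lambda$ and $\chi=\tr k$. In case (ii) we also set $\varphi'=-\frac{\sqrt2}3b$. Both problems then reduce to
\begin{equation}
 f=8b-2s(b'+\chi b),\qquad f'=-\tfrac1{15}(3\chi+29b)f,\qquad \chi'=-\tfrac1{10}\chi^2-\tfrac{29}{90}b^2,
\end{equation}
with $b(0)=-54$ and $\chi(0)=-8$. The solution is
\begin{align}
 b&=-54-7488s-1343214s^2-374729472s^3+\cdots,\notag\\
 \chi&=-8-946s-131048s^2-21703354s^3-4895479688s^4+\cdots.
\end{align}
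From $\hat v'=\chi\hat v$ we obtain $5\hat v_5=-4586400000$.

In case (i) we have
\[
 P={\rm diag}(-17,-17,19,1,\dots,1),\qquad Y={\rm diag}(-1026,-1026,1506,78,\dots,78).
\]
Also $C=36\,\Gamma$ and $Z=2532\,\Gamma$, where the independent components of $\Gamma$ are $\Gamma_{312}=\lambda$ and $\Gamma_{123}=\Gamma_{231}=-\lambda/2$. The first line of Eq.\ \eqref{d10}, its $\omega$ terms and its remaining terms give
\begin{equation}
 -224562168-625314312-3736523520=-4586400000 .
\end{equation}

In case (ii) we have $P={\rm diag}(-17,1,\dots,1)$ and $Y={\rm diag}(-1026,78,\dots,78)$. The vectors $\psi$ and $\eta$ point along $\partial_\varphi$, with $\sqrt2\,\psi=36$ and $\sqrt2\,\eta=2496$. The four groups of terms in Eq.\ \eqref{d10s} give
\begin{equation}
 71560224-203111712-4265495424-189353088=-4586400000 .
\end{equation}
Both results agree with $5\hat v_5$.

\end{document}
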